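\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{theorem}{Theorem}

\newcommand{\g}{{\gamma}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\proof{\paragraph{Proof.}}

\begin{document}

\title{The Ivrii conjecture fails for outer length billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction} \label{sect:intro}

By an oval we mean a $C^\infty$ closed convex plane curve of positive curvature. Four billiard systems are attached to an oval, and their periodic orbits are the extremal polygons of four kinds. Inscribed polygons of extremal perimeter give the conventional billiard, and those of extremal area give the symplectic billiard. Circumscribed polygons of extremal area give the outer (area) billiard, and those of extremal perimeter give the outer length billiard. The last system was introduced by Albers and Tabachnikov \cite{AT1} and has been studied in \cite{AET,BBF,BT,EC}.

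The outer length billiard map $F$ acts on the exterior of an oriented oval $\g$. Draw the two tangent lines to $\g$ from a point $A$. There is a unique circle, called {\it auxiliary}, that touches $\g$ from the outside at the forward tangency point and also touches the backward tangent line. This circle and $\g$ have one more common tangent line. It crosses the forward tangent line at the point $F(A)$.

The Ivrii conjecture \cite{Iv} says that the periodic orbits of a billiard form a set of measure zero; a weaker form says that this set has no interior points. It arose in spectral geometry, and it has been posed for each of the four systems. For conventional plane billiards, period 3 was settled by Rychlik \cite{Ry} and period 4 by Glutsyuk and Kudryashov \cite{GK}. Results for outer and symplectic billiards can be found in \cite{AT,GT,Sh,TZ}. For outer length billiards the conjecture was formulated by Bialy and Tabachnikov \cite{BT}, who proved its weak form for periods 3 and 4. Open sets of periodic orbits are known to occur on the sphere (see \cite{BKNZ}), in projective billiards \cite{Fi,Go}, and in outer billiards about polygons. We know of no earlier example for any of the four billiards on an oval in the Euclidean plane.

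In this paper we show that {\it the Ivrii conjecture for outer length billiards is false, already in its weak form}. It fails in three ways.

First, for every even $n\ge 6$ there is an oval with an open set of points of least period $n$, see Theorem \ref{thm:even}. Together with \cite{BT}, this decides the weak form of the conjecture for all even periods. The simplest table is made by placing six coins around a seventh one and rounding off the straight parts of their convex hull.

Second, the counterexamples are $C^1$-dense. Every oval acquires an open set of 12-periodic points after a small change of three short arcs, see Theorem \ref{thm:dense}.

Third, periodic points may take up most of the phase space. Albers, Edwards-Costa, and Tabachnikov \cite{AET} gave an approximate description of the outer length billiard far away from an oval. We give an exact description for the convex hull of three mutually tangent coins. It reduces the dynamics to the outer area billiard about the regular dodecagon, and then a theorem of Rukhovich \cite{Ru} implies that almost every distant point is periodic. As a consequence, there are ovals whose periodic points fill as large a fraction of a surrounding disc as one wishes. See Theorems \ref{thm:coins} and \ref{thm:most}.

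All these results come from one identity for the centers of the auxiliary circles; the motion of these centers was considered in \cite{AET,EC}. Suppose that two consecutive tangency points of an orbit lie on circular arcs with centers $O$ and $O'$, and that the two circles are externally tangent. Then the centers $C$ and $C'$ of the respective auxiliary circles, viewed as complex numbers, satisfy
$$
\sqrt{C'-O'}=i\left(\sqrt{C-O}-\sqrt{O'-O}\right).
$$
In other words, after taking a square root, one step of the billiard is a rigid rotation through a right angle. Square roots of the vectors that join the centers of tangent discs also appear, in the study of circle packings, as the tangency spinors of Kocik \cite{Ko}.

Section \ref{sect:law} fixes the notation, and Section \ref{sect:discs} proves the identity. The counterexamples are constructed in Section \ref{sect:open}, and Section \ref{sect:coins} concerns the three coins. We do not settle the conjecture for odd periods $n\ge5$. Section \ref{sect:odd} shows that these periods cannot be obtained from circular arcs, or from a much wider class of algebraic arcs.

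\section{The reflection law and the auxiliary circles} \label{sect:law}

Identify the plane with $\C$, write $\langle\cdot,\cdot\rangle$ for the Euclidean scalar product, and orient $\g$ counterclockwise. Let $p$ be the support function of $\g$. The tangent line with outer normal $e^{i\alpha}$ and its tangency point are
$$
\ell(\alpha)=\{X:\ \langle X,e^{i\alpha}\rangle=p(\alpha)\},\qquad \g(\alpha)=(p(\alpha)+ip'(\alpha))e^{i\alpha}.
$$
The radius of curvature is $p+p''$. A smooth $2\pi$-periodic function $p$ defines an oval if and only if $p+p''>0$.

An orbit $A_j=F^j(A_0)$ is encoded by real numbers $\alpha_j$ such that
$$
A_j=\ell(\alpha_j)\cap\ell(\alpha_{j+1}),\qquad \theta_j:=\alpha_{j+1}-\alpha_j\in(0,\pi).
$$
Let $R_j>0$ be the radius of the auxiliary circle that touches $\g$ at $\g(\alpha_j)$, and let $C_j$ be its center. This circle touches each of the lines $\ell(\alpha_{j\pm1})$ from the side that contains the table. Hence the reflection law reads
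\begin{equation} \label{eq:law}
C_j=\g(\alpha_j)+R_je^{i\alpha_j},\qquad \langle C_j,e^{i\alpha_{j\pm1}}\rangle=p(\alpha_{j\pm1})-R_j .
\end{equation}
These equations involve only the lines $\ell(\alpha_j)$ and the points $\g(\alpha_j)$. Therefore {\it an orbit survives every change of the oval that preserves $p$ and $p'$ at all $\alpha_j$}.

With the upper sign, (\ref{eq:law}) becomes
\begin{equation} \label{eq:R}
R_j(1+\cos\theta_j)=p(\alpha_{j+1})-p(\alpha_j)\cos\theta_j-p'(\alpha_j)\sin\theta_j .
\end{equation}
The right hand side is the distance from $\g(\alpha_j)$ to $\ell(\alpha_{j+1})$, and so
$$
R_j=|A_j-\g(\alpha_j)|\tan\frac{\theta_j}{2}.
$$
Both factors increase when $A_j$ moves away from $\g(\alpha_j)$ along the tangent ray. It follows that $(\alpha_0,R_0)\in(\R/2\pi\Z)\times\R_+$ are smooth coordinates of the point $A_0$, and that $R_0\to\infty$ as $A_0\to\infty$. The map $F$ preserves the area form $dR\wedge d\alpha$, see Section 2 of \cite{BT}.

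\begin{lemma} \label{lm:centers}
One has
$$
C_{j+1}-C_j=i\lambda_j\, e^{i(\alpha_j+\alpha_{j+1})/2},\qquad {\it where}\qquad \lambda_j=\frac{R_j+R_{j+1}}{\sin(\theta_j/2)}.
$$
\end{lemma}

\proof
By (\ref{eq:law}), the scalar products of $C_{j+1}-C_j$ with $e^{i\alpha_j}$ and with $e^{i\alpha_{j+1}}$ are $-(R_j+R_{j+1})$ and $R_j+R_{j+1}$, respectively. The right hand side has the same scalar products with these two linearly independent vectors.
\proofend

\section{Tangent discs} \label{sect:discs}

Consider an orbit and numbers $r_j>0$. Let $D_j$ be the disc of radius $r_j$ centered at
$$
O_j=\g(\alpha_j)-r_je^{i\alpha_j}.
$$
It touches $\ell(\alpha_j)$ at the point $\g(\alpha_j)$ from the side of the table; it need not be contained in the table. Set
\begin{equation} \label{eq:Q}
Q_j=\sqrt{r_j+R_j}\ e^{i\alpha_j/2},\qquad {\rm so\ that}\qquad Q_j^2=C_j-O_j.
\end{equation}

\begin{lemma} \label{lm:key}
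The following conditions are equivalent:
\begin{enumerate}
\item[(a)] the discs $D_j$ and $D_{j+1}$ are externally tangent;
\item[(b)] $\lambda_j^2=4(r_j+R_j)(r_{j+1}+R_{j+1})$;
\item[(c)] $(Q_j+iQ_{j+1})^2=O_{j+1}-O_j$.
\end{enumerate}
\end{lemma}

\proof
The three conditions are invariant under rotations, so we may assume that $\alpha_j=-\theta/2$ and $\alpha_{j+1}=\theta/2$. Write
$$
x=r_j+R_j,\quad y=r_{j+1}+R_{j+1},\quad \lambda=\lambda_j,\quad c=\cos\frac{\theta}{2},\quad s=\sin\frac{\theta}{2}.
$$
Lemma \ref{lm:centers} gives
$$
O_{j+1}-O_j=Q_j^2-Q_{j+1}^2+i\lambda=(x-y)c+i\big(\lambda-(x+y)s\big),\qquad r_j+r_{j+1}=x+y-\lambda s.
$$
Therefore
$$
|O_{j+1}-O_j|^2-(r_j+r_{j+1})^2=c^2\big(\lambda^2+(x-y)^2-(x+y)^2\big)=c^2(\lambda^2-4xy).
$$
Since $c\ne0$, (a) is equivalent to (b). Next,
$$
(Q_j+iQ_{j+1})^2=Q_j^2-Q_{j+1}^2+2i\sqrt{xy},
$$
so (c) says that $\lambda=2\sqrt{xy}$. Since $\lambda>0$, this is (b) again.
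\proofend

Condition (a) does not involve the orbit. So if the table is bounded, in part, by the circles $\partial D_j$, then (c) holds for all nearby orbits at once. This leads to a closure theorem.

\begin{theorem} \label{thm:rot}
Let $A$ be a point of least period $q$ whose orbit makes $k$ turns about the table, that is, $\alpha_{j+q}=\alpha_j+2\pi k$. Assume that, for every $j$, the curve $\g$ coincides near $\g(\alpha_j)$ with the boundary of a disc $D_j$, and that $D_j$ and $D_{j+1}$ are externally tangent. Then there is a smooth complex-valued coordinate $\zeta$, centered at $A$, in which
$$
F^q(\zeta)=i^{\,q-2k}\,\zeta .
$$
In particular, all points of a punctured neighborhood of $A$ are periodic, with least period
$$
\frac{4q}{\gcd(4,\,q-2k)}.
$$
\end{theorem}

\proof
Let $X$ vary in a small connected neighborhood of $A$. The quantities $\alpha_j$ and $R_j$, $0\le j\le q$, are smooth functions of $X$, and the $j$th tangency point stays on the circle $\partial D_j$. Define $Q_j(X)$ by (\ref{eq:Q}), using the fixed discs $D_j$. Since $(\alpha_0,R_0)$ are coordinates, the function $\zeta=Q_0(X)-Q_0(A)$ is a local coordinate.

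By Lemma \ref{lm:key}, the square of the continuous function $Q_j+iQ_{j+1}$ is constant. Hence the function itself is constant, that is,
$$
Q_{j+1}(X)-Q_{j+1}(A)=i\,\big(Q_j(X)-Q_j(A)\big).
$$
It follows that $Q_q(X)-Q_q(A)=i^q\zeta$. The point $F^q(X)$ has the coordinates $(\alpha_q-2\pi k,R_q)$, and $D_q=D_0$. Thus $Q_0(F^q(X))=(-1)^kQ_q(X)$, which proves the formula for $F^q$.

The order of $i^{\,q-2k}$ is $d=4/\gcd(4,q-2k)$, so $F^{qd}$ is the identity near $A$. By continuity, a period $n\le 4q$ of a point close enough to $A$ is a multiple of $q$. If $\zeta\neq0$, the formula for $F^q$ then shows that $d$ divides $n/q$.
\proofend

\section{Ovals with open sets of periodic points} \label{sect:open}

To apply Theorem \ref{thm:rot}, we take a periodic orbit of an oval and adjust the curvature at its tangency points. The distance between ovals is measured by the $C^1$-norm of the difference of their support functions.

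\begin{lemma} \label{lm:modify}
Let $\g$ be an oval, let $\beta_1,\ldots,\beta_m$ be distinct directions, and let $r_1,\ldots,r_m>0$. There is an oval $\tilde\g$, arbitrarily $C^1$-close to $\g$ and equal to it outside arbitrarily small neighborhoods of these directions, such that $\tilde\g(\beta_j)=\g(\beta_j)$ and $\tilde\g$ is a circular arc of radius $r_j$ near this point.
\end{lemma}

\proof
It suffices to treat one direction $\beta=0$ and one radius $r$. Let $\rho=p+p''$, and fix a small $\eta>0$. On each of the intervals $(-\eta,-\eta/2)$ and $(\eta/2,\eta)$ fix two smooth compactly supported functions whose integrals against $e^{it}$ are linearly independent over $\R$.

For $\delta<\eta/2$, take a smooth function $0\le\chi\le1$ that is supported in $(-\delta,\delta)$ and equals 1 near 0. Set $f=\chi\cdot(r-\rho)+g$, where $g$ is the linear combination of the four fixed functions for which
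$$
\int_{-\eta}^0 f(t)e^{it}\,dt=\int_0^{\eta} f(t)e^{it}\,dt=0 .
$$
The coefficients of $g$ are $O(\delta)$. The function
$$
v(\alpha)=\int_0^\alpha f(t)\sin(\alpha-t)\,dt
$$
is supported in $(-\eta,\eta)$, and it satisfies $v+v''=f$, $v(0)=v'(0)=0$, and $\|v\|_{C^1}=O(\delta)$. Extend it periodically and put $\tilde p=p+v$. Then
$$
\tilde p+\tilde p''=(1-\chi)\rho+\chi r+g .
$$
This function is positive for small $\delta$, and it equals $r$ near 0.
\proofend

\begin{theorem} \label{thm:even}
For every even $n\ge6$ there is an oval whose outer length billiard map has a non-empty open set of points of least period $n$. The oval can be chosen arbitrarily $C^1$-close to a circle, and one oval can serve for any finite collection of such $n$.
\end{theorem}

\proof
Start with the unit circle and a circumscribed regular $q$-gon, $q\ge3$. This is a periodic orbit with $k=1$. With $s=\sin(\pi/q)$, one has
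$$
R_j=R=\frac{s^2}{1-s^2},\qquad \lambda_j=\frac{2R}{s}.
$$
Take $r_j=s/(1+s)$ for all $j$. Then $r_j+R=R/s$, so condition (b) of Lemma \ref{lm:key} holds, and consecutive discs are externally tangent. Use Lemma \ref{lm:modify} to insert arcs of these circles at the tangency points. The orbit survives, and Theorem \ref{thm:rot} provides an open set of points of least period $4q/\gcd(4,q-2)$. This number equals $n$ if we choose
$$
q=\begin{cases} n & {\rm for}\ n\equiv 2 \pmod 4,\\ n/2 & {\rm for}\ n\equiv 0 \pmod 8,\\ n/4 & {\rm for}\ n\equiv 4\pmod 8,\end{cases}
$$
and $q\ge3$ in each case. For several values of $n$, rotate the polygons so that their tangency points are distinct.
\proofend

Note that the construction misses $n=4$, as it must by \cite{BT}. Applied to regular star polygons, with $s=\sin(\pi k/q)$, it gives open sets of periodic points with any prescribed rational rotation number $k/q\in(0,1/2)$.

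\begin{example}
{\rm For $n=6$ the discs are six coins of radius $1/3$, centered at $O_j=\frac23e^{i\pi j/3}$. For every small $\zeta\in\C$, put
$$
Q_j=\sqrt{\tfrac23}\ e^{i\pi j/6}+i^j\zeta .
$$
The tangent lines to the coins with the outer normals $Q_j^2/|Q_j|^2$ bound a hexagon, which is a 6-periodic orbit. Its auxiliary circles have centers $O_j+Q_j^2$ and radii $|Q_j|^2-\frac13$.}
\end{example}

For triangles no symmetry is needed: the three equations (b) can be solved explicitly.

\begin{theorem} \label{thm:dense}
Every oval can be changed on three arbitrarily short arcs, by an arbitrarily $C^1$-small amount, into an oval that has a non-empty open set of points of least period $12$.
\end{theorem}

\proof
A circumscribed triangle of the least perimeter is a 3-periodic orbit \cite{AT1}. According to (\ref{eq:law}), a circumscribed triangle is an orbit if and only if the oval touches each side at the same point as the respective excircle. The excircles are then the auxiliary circles.

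We may assume that the triangle has no right angle. Otherwise, take a nearby triangle without a right angle. Let $\tilde\alpha_j$ be the normal directions of its sides and $X_j$ the points where its excircles touch them. Add to $p$ the functions
$$
\chi_j(\alpha)\,\langle X_j-\g(\tilde\alpha_j),e^{i\alpha}\rangle,
$$
where $\chi_j$ are fixed cutoff functions with short supports, equal to 1 near $\alpha_j$. This change is $C^2$-small, and it makes the new triangle an orbit.

Let $\sigma$ be the semiperimeter of the triangle and $\varphi_j$ the angle opposite to the $j$th side. The exradii are $R_j=\sigma\tan(\varphi_j/2)$, and the exterior angles are $\theta_j=\varphi_j+\varphi_{j+1}$. Hence
$$
\lambda_j=\sigma\,\frac{\tan(\varphi_j/2)+\tan(\varphi_{j+1}/2)}{\sin((\varphi_j+\varphi_{j+1})/2)}=\frac{\sigma}{\cos(\varphi_j/2)\cos(\varphi_{j+1}/2)}.
$$
Set
$$
r_j=\frac{\sigma}{2}\left(1-\tan\frac{\varphi_j}{2}\right)^2,\qquad {\rm so\ that}\qquad r_j+R_j=\frac{\sigma}{2\cos^2(\varphi_j/2)}.
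$$
These radii are positive because $\varphi_j\ne\pi/2$, and they satisfy condition (b) of Lemma \ref{lm:key}. It remains to apply Lemma \ref{lm:modify} and Theorem \ref{thm:rot} with $q=3$, $k=1$.
\proofend

\begin{remark}
{\rm One cannot replace $C^\infty$ by real analytic in these theorems. For an analytic oval, $F^n$ is an analytic map of a connected domain. It is not the identity, since distant periodic points have large periods (Theorem 3 of \cite{AET}). Hence its fixed points form a null set.}
\end{remark}

\section{Three coins at infinity} \label{sect:coins}

Let $K$ be the convex hull of the three unit discs centered at the points $\frac{2}{\sqrt3}e^{2\pi il/3}$, $l\in\Z$. These discs are mutually tangent. The line $\ell(\alpha)$ touches the $l$th disc when $|\alpha-2\pi l/3|<\pi/3$. The remaining three directions, normal to the straight parts of $\partial K$, are called {\it singular}.

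The map $F$ and the formulas of Section \ref{sect:law} make sense for $K$ as long as the directions $\alpha_j$ are not singular. Call a point {\it regular} if this is so for all $j\ge0$. Off finitely many curves, $F$ is an injective local diffeomorphism. Therefore the non-regular points lie on countably many curves and form a null set.

\begin{theorem} \label{thm:coins}
For the outer length billiard about $K$, the forward orbit of every regular point is bounded, and almost every point outside of a certain disc is periodic.
\end{theorem}

Here is the plan of the proof. Far from the table, consecutive tangent lines touch different coins, so Lemma \ref{lm:key} applies at every step. In a frame that rotates through a right angle at each step, the point $Q_j$ then moves by translations through twelve fixed vectors. Recording the points where it changes direction, we obtain a map of a strip. A shift of the strip conjugates this map to the analogous map for the outer area billiard about the regular dodecagon.

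\subsection{Reduction to a map of a strip}

Consider the orbit of a regular point. Let $D_j$ be the coin touched by $\ell(\alpha_j)$, and set
$$
P_j=i^j\,\overline{Q_j}=\sqrt{1+R_j}\ e^{i\psi_j},\qquad \psi_j=\frac{j\pi-\alpha_j}{2}.
$$
The sequence $\psi_j$ increases, with the increments $(\pi-\theta_j)/2$. Put $\tau=\pi/6$ and $m_j=3j-2l$, where $l$ is the integer with $|\alpha_j-2\pi l/3|<\pi/3$. Then
\begin{equation} \label{eq:m}
m_j\equiv j \pmod 2,\qquad |\psi_j-m_j\tau|<\tau,\qquad (-1)^j\,\overline{O_j}=\frac{2}{\sqrt3}\,e^{2im_j\tau}.
\end{equation}
Let $\Pi$ be the closed regular dodecagon with the vertices
$$
u_m=\sqrt2\,i\,e^{i(m+\frac12)\tau},\qquad m\in\Z .
$$

\begin{lemma} \label{lm:step}
If $|P_j|>3$, then $\{m_j,m_{j+1}\}=\{m,m+1\}$ for some $m$, and
$$
P_{j+1}=P_j+u_m,\qquad \left|\psi_j-\left(m+\tfrac12\right)\tau\right|<\frac{\pi}{4}.
$$
\end{lemma}

\proof
We have $R_j>8$, while the right hand side of (\ref{eq:R}) is at most 4, the diameter of $K$. Hence $2\pi/3<\theta_j<\pi$. It follows that $D_j\ne D_{j+1}$ and $0<\psi_{j+1}-\psi_j<\tau$. By (\ref{eq:m}), $m_{j+1}-m_j$ is an odd integer in the interval $(-2,3)$, so it equals $\pm1$. This defines $m$, and the stated inequality follows from (\ref{eq:m}) as well.

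Distinct coins are externally tangent, and $P_j-P_{j+1}=i^j\,\overline{(Q_j+iQ_{j+1})}$. So Lemma \ref{lm:key} yields
$$
(P_{j+1}-P_j)^2=(-1)^j\big(\overline{O_{j+1}}-\overline{O_j}\big)=-\frac{2}{\sqrt3}\left(e^{2im\tau}+e^{2i(m+1)\tau}\right)=u_m^2 .
$$
Thus $P_{j+1}=P_j\pm u_m$. Both $\Im(\overline{P_j}P_{j+1})$ and $\Im(\overline{P_j}u_m)$ are positive, so the sign is plus.
\proofend

Set
$$
h=\Im u_0=\Im u_{-1}=\sqrt2\cos\frac{\tau}{2},\qquad \Sigma=\{T\in\C:\ |\Im T|<h\}.
$$
Define two maps $G_0$ and $G_1$ of the strip $\Sigma$ by the formula
$$
G_\kappa(T)=e^{-i\tau}(T+Nu_0),
$$
where the integer $N\equiv\kappa\pmod 2$ is chosen so that the result lies in $\Sigma$. Since $e^{-i\tau}u_0=u_{-1}$, such an integer is unique, and it exists for all $T$ outside of countably many segments. Both maps are injective, because two points of $\Sigma$ cannot differ by a non-zero even multiple of $u_0$.

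The real number $a=1/(\sqrt2\sin(\tau/2))$ satisfies $e^{i\tau}a=a+u_0$. Therefore
\begin{equation} \label{eq:shift}
G_1(T+a)=G_0(T)+a,\qquad G_0(T+a)=G_1(T)+a .
\end{equation}

The next lemma is a case of the necklace argument from the theory of polygonal outer billiards \cite{GS,Kol,VS}.

\begin{lemma} \label{lm:neck}
Along any orbit of $G_0$ or of $G_1$, the real part stays within $2a+\sqrt2$ of its initial value.
\end{lemma}

\proof
Two sides of $\Pi$ lie on the boundary of $\Sigma$. Hence $\Sigma\setminus\Pi$ consists of a right component $\Sigma_+$ and a left component $\Sigma_-$. We claim that $G_0(\Sigma_\pm)\subset\Sigma_\pm$.

The linear function $L(X)=\langle X,e^{i\tau/2}\rangle$ vanishes only on the line $\R u_0$. This line meets each of the strips $\Sigma$ and $e^{i\tau}\Sigma$ in the segment between $-u_0$ and $u_0$, which lies in $\Pi=e^{i\tau}\Pi$. So $\pm L>0$ on $\Sigma_\pm$ and on $e^{i\tau}\Sigma_\pm$. Let $T\in\Sigma_\pm$, and let $X=T+Nu_0\in e^{i\tau}\Sigma$ with $N$ even. If $X\in\Pi$, then $|\Im X|\le h$, hence $N=0$ and $T\in\Pi$, a contradiction. Since $L(X)=L(T)$, we conclude that $X\in e^{i\tau}\Sigma_\pm$, as claimed.

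By (\ref{eq:shift}), $G_0$ commutes with the shift by $2a$, so it preserves all the sets $\Sigma_\pm+2al$, $l\in\Z$. The set $\Sigma_\pm$ lies in the half-plane $\pm\Re T>0$ and contains all points of $\Sigma$ with $\pm\Re T\ge\sqrt2$. This proves the lemma for $G_0$, and (\ref{eq:shift}) transfers it to $G_1$.
\proofend

Call an index $j\ge1$ a {\it turn} if $m_{j-1}\ne m_{j+1}$, and call $e^{-im_j\tau}P_j$ the respective {\it turning point}.

\begin{lemma} \label{lm:turns}
If $|P_0|$ is large enough, then the sequence $P_j$, $j\ge0$, is bounded, satisfies $|P_j|>3$, and has infinitely many turns. From one turn to the next, $m_j$ increases by $1$. The consecutive turning points form an orbit of $G_1$.
\end{lemma}

\proof
As long as Lemma \ref{lm:step} applies, the step $P_{j+1}-P_j$ changes only at the turns. Suppose that a run of equal steps $u_m$ starts at a point $P_j$ with $|P_j|>3\sqrt2$. The quantity $H=\langle P,e^{i(m+1/2)\tau}\rangle$ is constant along the run, and $H>|P_j|/\sqrt2>3$ by Lemma \ref{lm:step}. All points of the run, including the last one, satisfy $|P|\ge H$, so that lemma applies to them. It also shows that the step $u_m$ is made only from points with $|P|<\sqrt2H$. Hence the run ends at a turn.

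Let $j$ be a turn with $|P_{j-1}|,|P_j|>3$. Write $m=m_j$, and let $T$ be the turning point. Since $\psi_{j-1}<\psi_{j+1}$, (\ref{eq:m}) implies that $m_{j\pm1}=m\pm1$ and
$$
(m-2)\tau<\psi_{j-1}<m\tau<\psi_{j+1}<(m+2)\tau .
$$
Thus $\Im(T-u_{-1})<0<\Im(T+u_0)$, that is, $T\in\Sigma$.

Assume that $|T|>3\sqrt2$. Until the next turn $j'$, all steps are equal to $u_m$. At that turn, $m_{j'}=m_{j'-1}+1$, and these two numbers are $m+1$ and $m$. By (\ref{eq:m}), $N=j'-j$ is odd. The new turning point lies in $\Sigma$ and equals $e^{-i\tau}(T+Nu_0)$, so it is $G_1(T)$.

The first turning point has modulus greater than $|P_0|/\sqrt2$. If this number is large, then Lemma \ref{lm:neck} keeps the $G_1$-orbit of this point in a bounded part of the region $|T|>3\sqrt2$. So the above description is valid for all times, and the sequence $P_j$ is bounded.
\proofend

\subsection{Almost all distant points are periodic}

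Let $B$ be the outer area billiard map about $\Pi$. It reflects a point $X$ in the vertex at which a support line through $X$ touches $\Pi$. We use the following result of Rukhovich \cite{Ru}, whose proof is computer assisted: {\it the periodic points of the outer billiard about the regular dodecagon form a set of full measure in its exterior.} The next proof identifies $G_0$ with a version of the pinwheel map of $B$, cf. \cite{Sc}.

\begin{lemma} \label{lm:dodec}
Almost every point of $\Sigma$ is periodic under $G_1$.
\end{lemma}

\proof
The sides of $\Pi$ at the vertex $-u_0$ have the directions $0$ and $\tau$. With a suitable choice of orientation, which does not affect the periodic points, $B$ is the reflection in this vertex when $0<\arg(X+u_0)<\tau$. So the map $E=-B$ satisfies
$$
E(X)=X+2u_0\qquad {\rm if}\quad \Im X>-h\ \ {\rm and}\ \ \Im(e^{-i\tau}X)<-h .
$$
It commutes with the rotation through $\tau$, and $E^2=B^2$.

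A point $T\in\Sigma$ with a large real part satisfies both inequalities. Each application of $E$ increases both imaginary parts by $2h$, until the second inequality fails. If all iterates of $T$ are defined, this happens at the point $e^{i\tau}G_0(T)$. By Lemma \ref{lm:neck}, the argument can be repeated indefinitely. Hence the $G_0$-orbit of $T$ is contained in the union of twelve rotated copies of its $E$-orbit.

If $T$ is periodic under $B$, this union is finite, and $T$ is periodic under the injective map $G_0$. By Rukhovich's theorem, this holds for almost all $T\in\Sigma$ with a large real part. Now the result follows from (\ref{eq:shift}).
\proofend

\paragraph{Proof of Theorem \ref{thm:coins}.}
Recall that $|P_0|^2=1+R_0$ tends to infinity together with the point $A_0$. By Lemma \ref{lm:turns}, an orbit that gets far enough from $K$ stays bounded from that moment on. This proves the first statement.

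Let $A_0$ be a distant regular point. Its first turning point $T$ is the image of the local coordinate $P_0$ under one of countably many isometries. So, by Lemma \ref{lm:dodec}, for almost every $A_0$ one has $G_1^n(T)=T$ with some $n\ge1$. Let $j$ be the first turn, and let $j'$ be the turn that comes $12n$ turns later. Then $m_{j'}=m_j+12n$, hence $P_{j'}=P_j$ and $j'\equiv j\pmod2$. It follows that $Q_{j'}^2=Q_j^2$, that is, $R_{j'}=R_j$ and $\alpha_{j'}\equiv\alpha_j\pmod{2\pi}$. Thus $A_{j'}=A_j$. Since $F$ is injective, $A_0$ is periodic.
\proofend

The boundary of $K$ is not an oval, but it can be rounded off without losing many periodic points.

\begin{theorem} \label{thm:most}
For every $\eps>0$ there are an oval and a disc containing it such that the interior of the set of periodic points occupies more than the fraction $1-\eps$ of the area of the disc.
\end{theorem}

\proof
For $\eta>0$, let $U_\eta$ be the set of periodic points of the billiard about $K$ such that all $|P_j|$ exceed 3 and all $\alpha_j$ are at distance greater than $\eta$ from the singular directions. These sets grow as $\eta\to0$. By Theorem \ref{thm:coins} and Lemma \ref{lm:turns}, their union has full measure outside of some disc. Choose a much larger disc, and then a small $\eta$, so that $U_\eta$ occupies more than the fraction $1-\eps$ of the larger disc.

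The support function of $K$ is $1+p_0$, where $p_0$ is the support function of the triangle of centers. Let $\chi\ge0$ be a smooth even function, supported in $(-\eta,\eta)$, with $\int\chi(t)\cos t\,dt=1$. Set $\tilde p=1+p_0*\chi$. Since $p_0+p_0''$ is a positive measure, $\tilde p+\tilde p''\ge1$. So $\tilde p$ defines an oval, and this oval is close to $\partial K$.

Convolution with $\chi$ preserves the first harmonics, and $p_0$ is a first harmonic between consecutive singular directions. Hence $\tilde p=1+p_0$ at distance greater than $\eta$ from these directions. The points of $U_\eta$ therefore remain periodic for the new oval. Their orbits satisfy the assumptions of Theorem \ref{thm:rot}, so they are interior points of the periodic set.
\proofend

\section{Odd periods} \label{sect:odd}

All the open sets constructed above consist of points of even period. We do not know whether an oval can have an open set of points of odd period. The next result shows that such an example would have to be of a different nature.

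Call an irreducible real algebraic curve {\it non-parabolic} if its complex projective closure is not tangent to the line at infinity, that is, if this line is not a point of the dual curve. Circles, ellipses, and hyperbolas are non-parabolic.

\begin{proposition} \label{prop:odd}
Let $A$ be an $n$-periodic point such that, near each tangency point of its orbit, the oval is an arc of a non-parabolic algebraic curve. If $n$ is odd, then the $n$-periodic points near $A$ form a null set.
\end{proposition}

\proof
The map $F^n$ is analytic near $A$. If the conclusion fails, it is the identity there. Consider the functions
$$
z_j=e^{i\alpha_j},\quad p_j=p(\alpha_j),\quad p'_j=p'(\alpha_j),\quad R_j,\qquad 0\le j\le n,
$$
on a small connected neighborhood of $A$. Both $p_j$ and $p'_j$ are algebraic over $\C(z_j)$. By (\ref{eq:law}), all these functions generate a finite extension of $\C(z_0,R_0)$. It is the function field of a smooth complex projective surface. Choose an irreducible curve $Z$ on this surface along which $R_0$ has a pole and $z_0$ is not constant. Let $|\cdot|$ be the non-Archimedean absolute value given by the order of vanishing along $Z$. The 2-form $dR_j\wedge dz_j/z_j$ does not depend on $j$, and it has a pole along $Z$.

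We show by induction that $z_j=(-1)^jz_0$ on $Z$. Suppose this holds for some $j<n$. Then $z_j$ is not constant on $Z$, so the absolute value is trivial on the elements algebraic over $\C(z_j)$. In particular, $|z_j|=1$ and $|p_j|,|p'_j|\le1$. Since the 2-form has a pole, $|R_j|>1$.

Put $t=z_{j+1}/z_j$ and $M=\max(|t|,|t|^{-1})$. Then $|p_{j+1}|\le M$, for otherwise the tangent line $\ell(\alpha_{j+1})$ would become the line at infinity on $Z$. Equation (\ref{eq:R}) takes the form
$$
R_j\,\frac{(1+t)^2}{2t}=p_{j+1}-p_j\,\frac{t+t^{-1}}{2}-p'_j\,\frac{t-t^{-1}}{2i},
$$
and hence $|1+t|^2/|t|<M$. If $|t|\ne1$, the left hand side of this inequality equals $M$. So $|t|=1$ and $|1+t|<1$, that is, $z_{j+1}=-z_j$ on $Z$.

Since $z_n=z_0$, the number $n$ is even, a contradiction.
\proofend

\end{document}
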